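\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Carleson's theorem fails for friable summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friable summation adds up the terms of a Fourier series in the order of the largest prime factors of their frequencies. De la Bret\`eche and Tenenbaum showed that Jordan's convergence theorem holds for this method. We show that Carleson's theorem does not: there is a continuous function whose friable partial sums are unbounded at every point.

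We also prove that the friable maximal operator has $L^2$-norm $\gg \log\log N$ on trigonometric polynomials of degree $N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $F$ be a square-integrable function on $\TT=\RR/\ZZ$. Carleson \cite{carleson} proved that the Fourier series of $F$ converges almost everywhere when the frequencies are taken in order of size. The accompanying maximal inequality, see Hunt \cite{hunt}, reads
\begin{equation}\label{eq:CH}
\Big\|\sup_{x}\Big|\sum_{|n|\leq x}\widehat F(n)e(n\theta)\Big|\,\Big\|_2\ll\|F\|_2 .
\end{equation}
For series with arithmetic coefficients a different order of summation is often more convenient, because it respects Dirichlet convolution. It goes back to Duffin \cite{duffin} and to Fouvry and Tenenbaum \cite{FT}.

\begin{definition}
Let $P(n)$ be the largest prime factor of $|n|$, with $P(0)=P(\pm1)=1$. The \emph{friable partial sums} of $F\in L^2(\TT)$ and their maximal function are
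$$
S_yF(\theta)=\sum_{P(n)\leq y}\widehat F(n)e(n\theta)
\qquad\text{and}\qquad
S^*F(\theta)=\sup_{y\geq1}|S_yF(\theta)|,
$$
where the series is understood in $L^2(\TT)$.
\end{definition}

De la Bret\`eche and Tenenbaum \cite{BT1} used friable summation to answer a question of Davenport on trigonometric series. In \cite{BT2} they proved the friable version of Jordan's theorem: if $F$ is normalised and of bounded variation, then $S_yF(\theta)\to F(\theta)$ for every $\theta$. In one respect the method does better than the usual one, since it exhibits no Gibbs phenomenon.

By Parseval's identity, $S_yF\to F$ in $L^2$ for every $F\in L^2(\TT)$. The subject of this paper is whether the convergence also takes place almost everywhere. There are two simple situations in which it does.

\begin{example}\label{ex:positive}
(i) Suppose that $\sum_{n\neq0}|\widehat F(n)|^2(\log|n|)^2<\infty$. Then the Rademacher--Menshov theorem (see \cite{KS}), applied to the orthogonal blocks $\sum_{P(n)=p}\widehat F(n)e(n\theta)$, shows that $S_yF\to F$ almost everywhere.

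(ii) Suppose that the cofactor $|n|/P(n)$ is bounded on the spectrum of $F$. If $F_m$ denotes the part of $F$ with cofactor $m\geq1$, then $S_yF_m$ is the ordinary partial sum of $F_m$ up to $my$. Only finitely many $m$ occur, so Carleson's theorem gives the same conclusion.
\end{example}

Our first result shows that the friable analogue of Carleson's theorem is false, even for continuous functions. It also shows that the boundedness assumption in (ii) cannot be replaced by any condition of slow growth.

\begin{theorem}\label{t:divergence}
Let $w:\NN\to[1,\infty)$ tend to infinity. There is a continuous function $F:\TT\to\CC$, all of whose friable partial sums are trigonometric polynomials, such that:
\begin{enumerate}
\item[(1)] $\limsup_{y\to\infty}|S_yF(\theta)|=\infty$ for every $\theta\in\TT$;
\item[(2)] $\limsup_{y\to\infty}\|S_yF\|_r=\infty$ for every $r>2$;
\item[(3)] $\widehat F(n)=0$ unless $n\geq1$ and $n/P(n)\leq w(n)$.
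\end{enumerate}
\end{theorem}

Our second result measures the failure of \eqref{eq:CH}.

\begin{theorem}\label{t:maximal}
For every sufficiently large $N$ there is a non-zero trigonometric polynomial $F(\theta)=\sum_{1\leq n\leq N}c_ne(n\theta)$ such that
$$
\|S^*F\|_2\gg(\log\log N)\,\|F\|_2 .
$$
\end{theorem}

\begin{corollary}\label{c:weights}
If $w:\NN\to[1,\infty)$ satisfies $w(n)=o((\log\log n)^2)$, then there is a function $F$ with spectrum in $\NN$ such that $\sum_n|\widehat F(n)|^2w(n)<\infty$ but $S^*F\notin L^2(\TT)$.
\end{corollary}

\subsection*{Aim and motivation}
Our aim is to determine how far the convergence theory of \cite{BT1,BT2} can extend. To our knowledge neither almost everywhere convergence on $L^2$ nor the maximal inequality had been decided for friable summation, and there is some reason to expect both to hold. Under Bohr's correspondence between $\NN$ and the monomials on an infinite-dimensional torus, the sums over $P(n)\leq y$ form a martingale, to which Doob's inequality applies. The theorems above show that the additive relations between integers destroy this behaviour on the circle.

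We do not determine the exact size of the constant in Theorem \ref{t:maximal}, for which the Rademacher--Menshov inequality gives the upper bound $O(\log N)$. For comparison, Bourgain \cite{bourgain} showed by means of a random permutation that any $N$ uniformly bounded orthonormal functions can be arranged so that the constant is $O(\log\log N)$. Thus Theorem \ref{t:maximal} is best possible if the friable order is no worse than a random one.

\subsection*{Strategy and related work}
The two theorems have independent proofs. By work of Kolmogorov, Zahorski, Ulyanov and Olevskii, see \cite{olevskii}, \emph{some} rearrangement of the trigonometric system produces almost everywhere divergence, even for a continuous function. To prove Theorem~\ref{t:divergence} we show that the friable order contains every finite rearrangement on a suitable arithmetic progression. This rests on the theorem of Green, Tao and Ziegler \cite{GT-linear,GT-mobius,GTZ} on linear forms in the primes. Without the control on cofactors needed for (3), it could also be deduced from Lachand's work \cite{lachand} on friable values of linear forms. The rearrangement we use combines the classical tree construction of the authors named above with a lemma of Kahane and Katznelson \cite{KK}; we include the proofs of both.

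This argument yields no rate. For Theorem \ref{t:maximal} we therefore use no additive patterns in the primes, and work instead with sums of dilates of one polynomial. Its spectrum is a set of divisors, as in G\'al's work \cite{gal} on GCD sums. Losses of a power of $\log\log N$ are familiar for series of dilates from Aistleitner--Berkes--Seip \cite{ABS} and Lewko--Radziwi\l\l{} \cite{LR}. There they reflect a lack of orthogonality, whereas our dilates are exactly orthogonal. Our loss comes from the logarithmic example for the maximal directional Hilbert transform, see Demeter \cite{demeter}, which Karagulyan \cite{karagulyan} applied to rearranged trigonometric systems. The sparsity of the primes is compensated by the device behind Montgomery's form of the large sieve \cite{montgomery}.

\subsection*{Notation}
We write $e(\theta)=e^{2\pi i\theta}$, and all tori carry their Haar probability measure. The letter $\ell$ denotes a prime and $\phi$ is Euler's function. A star on a sum restricts it to reduced residue classes. Implied constants are absolute.

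\section{Outline of the two constructions}\label{s:outline}

This section is informal and is not used in the proofs. If $G$ is a polynomial with spectrum in $\{1,\dots,K\}$, then $e(a\theta)G(d\theta)$ has the same norms as $G$. Its friable partial sums are, up to the factor $e(a\theta)$, the partial sums of $G$ at $d\theta$ in the order given by $k\mapsto P(a+kd)$. To prescribe this order, we force $a+kd$ to be a fixed integer $r_k$ times a prime, and choose the $r_k$ far apart.

For the maximal function, consider
$$
H_\kappa(u,v)=\sum_{k\leq\kappa}\,\sum_{m\in\cM}e\big(m(u+kv)\big),
$$
where $k$ runs over integers for which $Wk+b$ is prime and $\cM$ consists of integers with small prime factors only. On the line $(u,v)=(b\theta,W\theta)$ these are friable partial sums. If $v$ is close to a fraction with denominator $Q\in\cM$, then the frequencies $m=Q,2Q,\dots,DQ$ resonate. They produce a sum over $k$ of values of a kernel whose imaginary part behaves like $1/z$ for $|z|\geq1/D$. Cutting the sum over $k$ at the singularity prevents the two sides from cancelling and gains a factor $\log D$.

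This gain is significant provided that most $Q\in\cM$ have their first $D$ multiples in $\cM$. Such a set fits below $N$ when $D$ is a small power of $\log N$.

\section{A bounded polynomial with large rearranged partial sums}\label{s:rearrangement}

An \emph{ordered polynomial} is a sum $G(\theta)=\sum_{i=1}^Kc_ie(n_i\theta)$, where the distinct integers $n_1,\dots,n_K$ are listed in a specified order. Zero coefficients are allowed. We put
$$
G^*(\theta)=\max_{j\leq K}\Big|\sum_{i\leq j}c_ie(n_i\theta)\Big|,
$$
which is a continuous function of $\theta$. The aim of this section is the following statement.

\begin{proposition}\label{p:block}
For every $A\geq1$ there is an ordered polynomial $G$ such that $\|G\|_\infty\leq1$ and $G^*(\theta)\geq A$ for all $\theta\in\TT$.
\end{proposition}

The first lemma treats all points outside a small set, and the second treats that set.

\begin{lemma}\label{l:tree}
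For every integer $B\geq4$ there is an ordered polynomial $G$ with $\|G\|_\infty\leq1$ such that $G^*\geq(B-3)/2$ outside a set of measure at most $2/B$.
\end{lemma}

\begin{proof}
We consider words $I=(i_1,\dots,i_j)$ in the letters $\pm1$. Let $I|t$ be the prefix of length $t$, and set
$$
s(I)=i_1+\dots+i_j,\qquad x(I)=\sum_{t=1}^ji_t2^{-t}.
$$
The map $x$ is injective. Call $I$ \emph{live} if $|s(I|t)|<B^2$ for all $0\leq t\leq j$.

We first work on the torus that has one coordinate $\theta_I$ for each word of length less than $B^3$, including the empty word. Let $\epsilon:\TT\to\{\pm1\}$ be $1$ on $[0,\frac12)$ and $-1$ elsewhere. For a live word $I$ of length $j<B^3$, define
$$
h_I=B^{-2}\,\epsilon(\theta_I)\prod_{t=0}^{j-1}\mathbf 1_{\epsilon(\theta_{I|t})=i_{t+1}} .
$$
Since $\epsilon$ has mean zero, each frequency of $h_I$ has a non-zero $I$-coordinate, and all its other non-zero coordinates are indexed by prefixes of $I$. Hence the $h_I$ have pairwise disjoint spectra. We order them by increasing $x(I)$.

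A point of the torus determines a word $J=(j_1,\dots,j_{B^3})$ through the rule $j_{t+1}=\epsilon(\theta_{J|t})$, and all words of this length are equally likely. At this point $h_I$ vanishes unless $I$ is a live prefix $J|t$, in which case $h_I=B^{-2}j_{t+1}$. Thus $B^2\sum_Ih_I$ is a simple random walk stopped on reaching $\pm B^2$, and so $|\sum_Ih_I|\leq1$.

By Kolmogorov's inequality, $J$ is live outside a set of measure at most $B^3/B^4=1/B$. Moreover, $x(J|t)<x(J)$ holds precisely when $j_{t+1}=1$. For live $J$ we therefore have
$$
\sum_{x(I)<x(J)}h_I=\frac{\#\{t:j_t=1\}}{B^2}=\frac{B^3+s(J)}{2B^2}\geq\frac{B-1}2 .
$$

Now convolve every $h_I$ with the same product of Fej\'er kernels. This gives polynomials $\tilde h_I$ with disjoint spectra and with $|\sum_I\tilde h_I|\leq1$. If the order of the kernels is large, then $\sum_I\|h_I-\tilde h_I\|_1\leq1/B$, so that $\sum_I|h_I-\tilde h_I|\leq1$ outside a set of measure at most $1/B$. Consequently, outside a set $E$ of measure at most $2/B$, some initial sum of the $\tilde h_I$ has modulus at least $(B-3)/2$.

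Finally, choose an integer vector $\mathbf b$ such that $\mathbf n\mapsto\mathbf n\cdot\mathbf b$ is injective on the spectrum of $\sum_I\tilde h_I$. By Fubini's theorem there is a point $\boldsymbol\theta_0$ for which $\{\theta\in\TT:\boldsymbol\theta_0+\theta\mathbf b\in E\}$ has measure at most $2/B$. We take $G(\theta)=\sum_I\tilde h_I(\boldsymbol\theta_0+\theta\mathbf b)$ and list its frequencies block by block.
\end{proof}

\begin{lemma}[Kahane--Katznelson \cite{KK}]\label{l:KK}
Let $E\subset\TT$ be a closed set of measure at most $\eps$, where $\eps>0$. There is an ordered polynomial $G$ with $\|G\|_\infty\leq1$ such that
$$
G^*(\theta)\geq\frac1\pi\Big(\log\frac1{3\eps}-1\Big)\qquad(\theta\in E).
$$
\end{lemma}

\begin{proof}
Choose a smooth function $g\geq\eps$ with $g\geq1$ on $E$ and $\int g\leq3\eps$. The function $\Gamma(z)=\widehat g(0)+2\sum_{n\geq1}\widehat g(n)z^n$ is continuous on the closed unit disc. Its real part is positive there and equals $g$ on the boundary. Hence
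$$
\Lambda(\theta)=\log\big(\Gamma(e(\theta))/\Gamma(0)\big)
$$
is continuous, has spectrum in $\NN$, and satisfies $|\Im\Lambda|\leq\pi/2$. On $E$ we have $\Re\Lambda\geq\log(1/(3\eps))$.

Let $\Lambda_1$ be a Fej\'er mean of $\Lambda$ with $\|\Lambda-\Lambda_1\|_\infty\leq1$, and put $G=(\Lambda_1-\overline{\Lambda_1})/\pi$. Then $\|G\|_\infty\leq1$. If the positive frequencies are listed first, then $G^*\geq|\Lambda_1|/\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
Let $G_1$ be given by Lemma \ref{l:tree}. The set $E=\{G_1^*\leq(B-4)/2\}$ is closed and has measure at most $2/B$. Let $G_2$ be given by Lemma \ref{l:KK} for this set, with $\eps=2/B$. Put
$$
G(\theta)=\tfrac12\big(G_1(\theta)+e(n_0\theta)G_2(\theta)\big),
$$
where $n_0$ is so large that the two spectra are disjoint, and list the frequencies of $G_1$ first. Then $\|G\|_\infty\leq1$ and $G^*\geq\frac12\max(G_1^*,G_2^*-1)$. The right hand side is at least $A$ everywhere once $B$ is large enough.
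\end{proof}

\section{Largest prime factors in arithmetic progressions}\label{s:orders}

In this section we show that the friable order contains all finite rearrangements. We need the following case of \cite[Corollary 1.9]{GT-linear}, which is unconditional by \cite{GT-mobius} and \cite{GTZ}.

\begin{lemma}[Green--Tao--Ziegler]\label{l:GTZ}
Let $\psi_1,\dots,\psi_K:\ZZ^2\to\ZZ$ be affine-linear forms. Suppose that their linear parts are pairwise non-proportional and are positive on a non-empty open convex cone $C\subset\RR^2$. Suppose also that for every prime $\ell$ there is a point of $\ZZ^2$ at which no $\psi_k$ is divisible by $\ell$. Then the $\psi_k$ are simultaneously prime at infinitely many points of $C\cap\ZZ^2$.
\end{lemma}

\begin{proposition}\label{p:orders}
For every permutation $\sigma$ of $\{1,\dots,K\}$ there is a number $M$ with the following property. For every $Y$ there are $a,d\in\NN$ such that
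$$
Y<P(a+\sigma(1)d)<P(a+\sigma(2)d)<\dots<P(a+\sigma(K)d)
$$
and $a+kd\leq MP(a+kd)$ for $1\leq k\leq K$.
\end{proposition}

\begin{proof}
Choose primes $r_1,\dots,r_K>K$ with $r_{\sigma(i)}>(K+1)r_{\sigma(i+1)}$ for $i<K$. Let $R$ be their product and $M$ their maximum. Choose $a_0\in\NN$ with $a_0\equiv-k\pmod{r_k}$ for all $k$, and set
$$
a=a_0+Rs,\qquad d=1+Rt,\qquad
\psi_k(s,t)=\frac{a+kd}{r_k}=\frac{a_0+k}{r_k}+\frac R{r_k}(s+kt).
$$
The linear parts are pairwise non-proportional and positive on the cone $0<t<s$.

We check the local conditions. If $\ell\nmid R$, choose $s,t$ such that $a\equiv1$ and $d\equiv0\pmod\ell$. If $\ell=r_j$, then $a+kd\equiv k-j\not\equiv0\pmod\ell$ for all $k\neq j$ and all $s,t$, while the coefficient of $s$ in $\psi_j$ is coprime to $\ell$. In both cases there is a point at which no $\psi_k$ is divisible by $\ell$.

By Lemma \ref{l:GTZ}, there are points with $0<t<s$ and $s$ arbitrarily large at which all $\psi_k$ are prime. For large $s$ these primes exceed $\max(M,Y)$, so that $P(a+kd)=\psi_k(s,t)$. Since $d\leq a$, we have
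$$
\psi_{\sigma(i)}\leq\frac{(K+1)a}{r_{\sigma(i)}}<\frac a{r_{\sigma(i+1)}}<\psi_{\sigma(i+1)}
$$
for $i<K$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:divergence}}\label{s:divergence}

We choose ordered polynomials $G_1,G_2,\dots$ with $\|G_j\|_\infty\leq1$ as follows. For odd $j$ we require that $G_j^*\geq4^j$ everywhere, which is possible by Proposition \ref{p:block}. For even $j$ we require that some initial sum of $G_j$ has $L^{2+1/j}$-norm at least $4^j$.

To see that the latter is possible, let $K$ be a power of two. By \cite{rudin} there are signs $\epsilon_k$ such that $(2K)^{-1/2}\sum_{k\leq K}\epsilon_ke(k\theta)$ is bounded by $1$. List first those $k$ that carry the more frequent sign. The corresponding initial sum has modulus $\gg K^{1/2}$ for $|\theta|\leq1/(6K)$. Its $L^r$-norm is therefore $\gg K^{1/2-1/r}$, which is unbounded in $K$ when $r>2$.

After multiplying by a character and appending zero terms, we may suppose that the list of frequencies of $G_j$ is a permutation $\sigma_j$ of $\{1,\dots,K_j\}$. Let $M_j$ be the number attached to $\sigma_j$ by Proposition \ref{p:orders}. We choose $Y_j,a_j,d_j$ recursively. First take $Y_j\geq j$ so large that it exceeds every $P(a_i+kd_i)$ with $i<j$ and $k\leq K_i$, and that $w(n)\geq M_j$ for all $n>Y_j$. Then let $a_j,d_j$ be given by Proposition \ref{p:orders} with $\sigma=\sigma_j$ and $Y=Y_j$. Define
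$$
F_j(\theta)=e(a_j\theta)G_j(d_j\theta),\qquad F=\sum_{j\geq1}2^{-j}F_j .
$$

The series converges uniformly, so $F$ is continuous. The $F_j$ have disjoint spectra, and each frequency $n$ of $F_j$ satisfies $n/P(n)\leq M_j\leq w(n)$. This proves (3).

For $y\leq Y_1$ we have $S_yF=0$, and for $Y_j<y\leq Y_{j+1}$ we have
\begin{equation}\label{eq:blocks}
S_yF=\sum_{i<j}2^{-i}F_i+2^{-j}S_yF_j .
\end{equation}
This is a trigonometric polynomial, and the first term on the right is bounded by $1$. As $y$ runs through $(Y_j,Y_{j+1}]$, the function $e(-a_j\theta)S_yF_j(\theta)$ runs through all initial sums of $G_j$, evaluated at $d_j\theta$.

If $j$ is odd, it follows that for each $\theta$ there is $y>Y_j$ with $|S_yF(\theta)|\geq2^j-1$. This proves (1). If $j$ is even and $2+1/j\leq r$, then, as $\theta\mapsto d_j\theta$ preserves measure, there is $y>Y_j$ with $\|S_yF\|_r\geq2^j-1$. This proves (2). \qed

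\section{A two-dimensional model for the maximal function}\label{s:model}

In this section we reduce Theorem \ref{t:maximal} to an estimate on $\TT^2$.

\subsection{Statement of the estimate}
Let $N$ be large, and set
$$
x=N^{1/2},\qquad D=\lfloor(\log x)^{1/4}\rfloor,\qquad
W=\prod_{\ell\leq D}\ell,\qquad L=\Big\lfloor\frac x{2DW}\Big\rfloor .
$$
Let $\cM$ be the set of positive divisors of $M=W^{D^2}$, and $\cM_0$ that of $W^{D^2-D}$. Since $W\leq4^D$, we have $M=x^{o(1)}$. Every $d\leq D$ divides $W^D$, so that
\begin{equation}\label{eq:multiples}
Qd\in\cM\qquad(Q\in\cM_0,\ 1\leq d\leq D).
\end{equation}
Furthermore,
\begin{equation}\label{eq:half}
\frac{\#\cM_0}{\#\cM}=\Big(1-\frac D{D^2+1}\Big)^{\pi(D)}\geq1-\frac{\pi(D)}D\geq\frac12 .
\end{equation}

The next lemma contains all that we need to know about the large primes.

\begin{lemma}\label{l:primes}
There is an integer $1\leq b\leq W$ such that each interval $I_j=[jL,(j+1)L)$ with $D\leq j<2D$ contains at least
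$$
T=\Big\lfloor\frac{WL}{2\phi(W)\log x}\Big\rfloor
$$
integers $k$ for which $Wk+b$ is prime. These primes lie in $(x/3,x]$.
\end{lemma}

\begin{proof}
By Page's theorem \cite[Corollary 11.17]{MV}, for $\gcd(b,W)=1$ and $x/3\leq X\leq x$ we have
$$
\psi(X;W,b)=\frac X{\phi(W)}-\frac{\chi_1(b)X^{\beta_1}}{\phi(W)\beta_1}+O\big(xe^{-c\sqrt{\log x}}\big)
$$
for some $c>0$. The second term is present only if there is an exceptional character $\chi_1$ modulo $W$. Such a character is real and non-principal, and in that case we choose $b$ with $\chi_1(b)=-1$. Otherwise we take $b=1$.

The integers $Wk+b$ with $k\in I_j$ are the members of the class $b$ modulo $W$ in the interval $(jWL,(j+1)WL]\subset(x/3,x]$. By the choice of $b$, the function $\psi(\,\cdot\,;W,b)$ increases across this interval by at least $WL/\phi(W)-O(xe^{-c\sqrt{\log x}})$. Since $L\geq x\exp(-O((\log x)^{1/4}))$, both the error term and the contribution of proper prime powers are $o(L)$. Each prime contributes at most $\log x$, and the lemma follows.
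\end{proof}

From each $I_j$ select exactly $T$ such integers $k$, and let $\cK$ be the resulting set of $DT$ integers. For $(u,v)\in\TT^2$, define
$$
H_\kappa(u,v)=\sum_{\substack{k\in\cK\\k\leq\kappa}}\,\sum_{m\in\cM}e\big(m(u+kv)\big),
\qquad H^*(u,v)=\max_\kappa|H_\kappa(u,v)| .
$$

\begin{proposition}\label{p:model}
We have
$$
\int_{\TT^2}H^*(u,v)^2\d u\d v\gg(\log D)^2\,\#\cM\,\#\cK .
$$
\end{proposition}

\subsection{Reduction of Theorem \ref{t:maximal} to Proposition \ref{p:model}}

\begin{proof}[Proof of Theorem \ref{t:maximal} assuming Proposition \ref{p:model}]
For $(u,v)\in\TT^2$, let
$$
F_{u,v}(\theta)=\sum_{k\in\cK}\sum_{m\in\cM}e\big(m(u+kv)\big)\,e\big(m(Wk+b)\theta\big).
$$
As $Wk+b$ is a prime exceeding $D$, it is the largest prime factor of $m(Wk+b)$. In particular the frequencies are distinct, and they are at most $Mx\leq N$. Hence
$$
\|F_{u,v}\|_2^2=\#\cM\,\#\cK
\qquad\text{and}\qquad
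S^*F_{u,v}(\theta)=H^*(u+b\theta,v+W\theta).
$$
By translation invariance, the mean of $\|S^*F_{u,v}\|_2^2$ over $(u,v)$ is the integral in Proposition~\ref{p:model}. Some $F_{u,v}$ therefore satisfies $\|S^*F_{u,v}\|_2\gg(\log D)\|F_{u,v}\|_2$. It remains to note that $\log D\gg\log\log N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:weights}]
Consider the Hilbert space of functions with spectrum in $\NN$ and finite norm $\|F\|_w=(\sum_n|\widehat F(n)|^2w(n))^{1/2}$. For each $Y$, the seminorm $\|\max_{y\leq Y}|S_yF|\|_2$ is continuous on this space, since it involves only finitely many projections. If $S^*F$ were in $L^2$ for all $F$ in the space, the uniform boundedness principle would give a constant $C$ with $\|S^*F\|_2\leq C\|F\|_w$. This contradicts Theorem \ref{t:maximal}, because $\max_{n\leq N}w(n)=o((\log\log N)^2)$.
\end{proof}

\section{Proof of Proposition \ref{p:model}}\label{s:proof-model}

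Let
$$
\Phi(z)=\sum_{d=1}^D\Big(1-\frac dD\Big)e(dz),
\qquad
\Psi(z,\beta)=\max_\kappa\Big|\sum_{\substack{k\in\cK\\k\leq\kappa}}\Phi(z+k\beta)\Big| ,
$$
and put $\beta_0=1/(4DL)$. We first show that $H^*$ dominates $\Psi$ near each of many rational values of $v$. We then bound $\Psi$ from below and add up the contributions.

\subsection{Localisation at rational points}

\begin{lemma}\label{l:local}
Let $Q\in\cM_0$, $a\in\ZZ$ and $\beta\in\RR$, and let $q\leq x^{1/3}$ be square-free and coprime to $W$. Then
$$
\sideset{}{^*}\sum_{c\bmod q}\ \int_0^1H^*\Big(u,\frac{a+\beta}Q+\frac cq\Big)^2\d u
\geq\frac1{\phi(q)}\int_0^1\Psi(z,\beta)^2\d z .
$$
\end{lemma}

\begin{proof}
Let $\overline W$ be an inverse of $W$ modulo $q$. For $z,\xi\in[0,1]$, an integer $0\leq j<Q$ and a reduced residue $c$ modulo $q$, set
$$
u=\frac{z+\xi+j}Q+\frac{cb\overline W}q,\qquad v_c=\frac{a+\beta}Q+\frac cq .
$$
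Then, modulo $1$,
\begin{equation}\label{eq:phase}
m(u+kv_c)\equiv\frac{m(j+ka)}Q+\frac mQ(z+\xi+k\beta)+\frac{cm\overline W(Wk+b)}q .
\end{equation}

We average $H_\kappa(u,v_c)$ in three steps. The average over $j$ removes all $m$ that are not of the form $Qd$, and for the remaining $m$ the first term in \eqref{eq:phase} is an integer. Next we integrate over $\xi$ against the Fej\'er kernel $V(\xi)=\sum_{|d|<D}(1-|d|/D)e(d\xi)$. This multiplies the terms with $m=Qd$ by $\max(0,1-d/D)$, and by \eqref{eq:multiples} all $d\leq D$ are present.

Lastly, $m\overline W(Wk+b)$ is coprime to $q$, since $m$ divides a power of $W$ and $Wk+b$ is a prime larger than $q$. The sum over $c$ is therefore a Ramanujan sum with value $\mu(q)$, for all $m$ and $k$. Altogether,
$$
\frac1{\phi(q)}\sideset{}{^*}\sum_{c\bmod q}\ \int_0^1\frac1Q\sum_{j=0}^{Q-1}H_\kappa(u,v_c)\,V(\xi)\d\xi
=\frac{\mu(q)}{\phi(q)}\sum_{\substack{k\in\cK\\k\leq\kappa}}\Phi(z+k\beta).
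$$

Since $V\geq0$ and $\int V=1$, the left hand side is an average with respect to a probability measure. Taking the maximum over $\kappa$ and applying the Cauchy--Schwarz inequality, we obtain
$$
\frac{\Psi(z,\beta)^2}{\phi(q)^2}\leq
\frac1{\phi(q)}\sideset{}{^*}\sum_{c\bmod q}\ \int_0^1\frac1Q\sum_{j=0}^{Q-1}H^*(u,v_c)^2\,V(\xi)\d\xi .
$$
Now integrate over $z\in[0,1]$. For fixed $c$ and $\xi$, the point $u$ is uniformly distributed on $\TT$ as $z$ and $j$ vary. This gives the lemma.
\end{proof}

\subsection{Cutting at the singularity}

\begin{lemma}\label{l:singularity}
We have
$$
\int_0^{\beta_0}\int_0^1\Psi(z,\beta)^2\d z\d\beta\gg\frac{DT^2}L(\log D)^3 .
$$
\end{lemma}

\begin{proof}
The imaginary part of $\Phi$ is the conjugate Fej\'er kernel. For $1/D\leq z\leq1/4$ it satisfies
\begin{equation}\label{eq:conjugate}
\Im\Phi(z)=\frac{D\sin(2\pi z)-\sin(2\pi Dz)}{4D\sin^2(\pi z)}
\geq\frac{4Dz-1}{4\pi^2Dz^2}\geq\frac1{14z}.
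\end{equation}

Write $\beta=t/(DL)$, and suppose that
\begin{equation}\label{eq:region}
D^{-1/2}\leq t\leq\tfrac14,\qquad-\tfrac32t\leq z\leq-t .
\end{equation}
Let $j_0$ be the least integer with $z+j_0t/D\geq1/D$. Then
$$
D<j_0\leq\tfrac32D+D^{1/2}+1\leq\tfrac53D
$$
for large $D$. Every $k\in\cK$ is less than $2DL$, so that $z+k\beta\leq t\leq1/4$. If moreover $k\in I_{j_0+i}$ with $i\geq0$, then
$$
\frac1D\leq z+k\beta\leq\frac{1+(i+2)t}D\leq\frac tD\big(D^{1/2}+i+2\big).
$$
The sum over $k\geq j_0L$ is a difference of two of the sums that define $\Psi$. Hence \eqref{eq:conjugate} yields
$$
2\Psi(z,\beta)\geq\sum_{\substack{k\in\cK\\k\geq j_0L}}\Im\Phi(z+k\beta)
\geq\frac{DT}{14t}\sum_{0\leq i<D/3}\frac1{D^{1/2}+i+2}
\gg\frac{DT}t\log D .
$$

The function $\Psi$ has period $1$ in $z$, and \eqref{eq:region} allows $z$ to range over an interval of length $t/2$. The integral in the lemma is thus
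$$
\gg\frac1{DL}\int_{D^{-1/2}}^{1/4}t\,\Big(\frac{DT}t\log D\Big)^2\d t\gg\frac{DT^2}L(\log D)^3 ,
$$
as claimed.
\end{proof}

\subsection{Summing over the arcs}
Consider the arcs
$$
\Big\{\frac{a+\beta}Q+\frac cq:0\leq\beta\leq\beta_0\Big\}\subset\TT,
$$
where $Q$ and $q$ are as in Lemma \ref{l:local}, and where $a$ and $c$ are reduced residues modulo $Q$ and $q$, respectively. The left endpoint has exact denominator $Qq$. This denominator determines $Q$ and $q$, and the endpoint then determines $a$ and $c$. Distinct quadruples therefore give left endpoints that are at least $(Mx^{1/3})^{-2}=x^{-2/3-o(1)}$ apart. The arcs have length at most $\beta_0=x^{-1+o(1)}$, so they are pairwise disjoint.

On each arc we have $\mathrm dv=\mathrm d\beta/Q$. Lemmas \ref{l:local} and \ref{l:singularity} now give
\begin{equation}\label{eq:total}
\int_{\TT^2}(H^*)^2\gg
\sum_{Q\in\cM_0}\frac{\phi(Q)}Q
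\sum_{\substack{q\leq x^{1/3}\\\gcd(q,W)=1}}\frac{\mu(q)^2}{\phi(q)}
\cdot\frac{DT^2}L(\log D)^3 .
\end{equation}
For $Q\in\cM_0$ we have $\phi(Q)/Q\geq\phi(W)/W$. Since $\sum_{r\mid W}1/\phi(r)=W/\phi(W)$, we also have
$$
\frac W{\phi(W)}\sum_{\substack{q\leq x^{1/3}\\\gcd(q,W)=1}}\frac{\mu(q)^2}{\phi(q)}
\geq\sum_{q\leq x^{1/3}}\frac{\mu(q)^2}{\phi(q)}
\geq\sum_{n\leq x^{1/3}}\frac1n\geq\frac13\log x .
$$
Finally, $T/L\gg W/(\phi(W)\log x)$ and $DT=\#\cK$. Inserting these estimates and \eqref{eq:half} into \eqref{eq:total}, we find that
$$
\int_{\TT^2}(H^*)^2\gg\frac{\phi(W)}W(\log D)^3\,\#\cM\,\#\cK .
$$
By Mertens' theorem, $\phi(W)/W\gg1/\log D$. This proves Proposition \ref{p:model}, and with it Theorem \ref{t:maximal}. \qed

\end{document}
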